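\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\perm}{\mathrm{perm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ParL}{\oplus\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}

\title{Parallel Polynomial Permanent Mod Powers of 2 via Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Datta and Jaiswal \cite{DJ} that, for fixed $k$, the permanent of a matrix over $\Z[x]$ can be computed modulo $2^k$ in $\ParL\subseteq\NC^2$. Expanding the sign of a permutation as $(1-2)^{\#\text{inversions}}$ writes the permanent modulo $2^k$ as a fixed linear combination of polynomially many determinants. Each is the determinant of the input matrix with some entries erased. The proof needs no elimination, no field extension and no induction on $k$.

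The same identity answers two questions left in \cite{DJ}. It gives parallel algorithms for the permanent over every commutative ring of characteristic $2^k$, and for the hafnian modulo $2^k$.
\end{abstract}

\section{Introduction}

The determinant and the permanent differ only in the signs of their terms. Yet the first has fast parallel algorithms over every commutative ring \cite{Ber,MV}, while the second is $\#\mathsf{P}$-hard over the integers \cite{Val}. The signs disappear modulo $2$, and Valiant \cite{Val} showed that the permanent remains tractable modulo any fixed power of $2$. Applications to shortest paths and cycles call for polynomial entries, with lengths recorded in the exponents. For such matrices Datta and Jaiswal obtained the following parallel bound.

\begin{theorem}[{\cite[Theorem 1]{DJ}}]\label{thm:main}
Fix $k\ge1$. Given an $n\times n$ matrix $A$ over $\Z[x]$ whose entries have degree at most $\mathrm{poly}(n)$, the polynomial $\perm(A)\bmod 2^k$ is computable in $\ParL\subseteq\NC^2$.
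\end{theorem}

In this paper we derive Theorem \ref{thm:main} from one application of the binomial theorem. The only other ingredients are two standard lemmas, one on determinants and one on logspace counting. Neither concerns the permanent, and we prove both.

The argument also gives more. Datta and Jaiswal ask about permanents over arbitrary commutative rings of characteristic $2^k$, and their algorithm for hafnians modulo $2^k$ is only sequential. We obtain parallel algorithms for both problems (Corollary \ref{cor:rings} and Theorem \ref{thm:hafnian}).

\subsection{Historical Survey}

Valiant's algorithm \cite{Val} for integer matrices is a form of Gaussian elimination. A row operation changes the permanent by the permanent of a matrix with two proportional rows. That error term is even, so it can be found by recursion on $k$. Braverman, Kulkarni and Roy \cite{BKR} placed the integer problem in $\ParL$. Bj\"orklund and Husfeldt \cite{BH} gave a sequential algorithm for polynomial entries and used it to find shortest two disjoint paths, and Hirai and Namba \cite{HN} extended their method to hafnians. Datta and Jaiswal \cite{DJ}, and for $k=2$ Bj\"orklund, Husfeldt and Kaski \cite{BHK}, carry out the elimination over $\Z[x]/(2^k,p(x))$, with $p$ irreducible modulo $2$.

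The work closest to ours is that of Chen, Cui, Li, Miao and Wang \cite{CCLMW}. They study the sum $\Phi(A)$ of the monomials of the odd permutations, in characteristic two. By weighting each permutation with its number of inversions, they express $\Phi(A)$ through minors of order $n-2$ \cite[Lemma 3.1]{CCLMW}, and they go on to evaluate it quickly over fields. Since $\perm-\det=2\Phi$, their lemma amounts to the case $k=2$ of our congruence \eqref{eq:mod}. Pant and Singh \cite{PS} use a similar sum over crossing pairs of edges for Pfaffians, also in characteristic two.

Our contribution is to sum over \emph{sets} of inversions, which gives an exact identity and handles all $k$ at once. We do not know of an earlier use of this identity. It can be read as the Taylor expansion at $q=-1$, evaluated at $q=1$, of the well-known $q$-permanent $\sum_\sigma q^{\mathrm{inv}(\sigma)}\prod_i a_{i\sigma(i)}$ (see e.g.\ \cite{HK}).

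\subsection{Our Techniques}

Elimination needs pivots. Pivots have to be invertible, and their positions depend on the input. These two requirements account for most of the work in \cite{DJ}. The first leads to irreducible polynomials, polynomial division and inversion in a finite field. The second leads to parallel algorithms for rank, for null vectors, and for a row order with non-zero leading minors. All of this takes place inside an induction on $k$, with separate cases for singular and non-singular matrices. Both proofs of Theorem \ref{thm:main} in \cite{DJ} go through this procedure, and we know of no other proof.

We work with the signs instead. A permutation with $\ell$ inversions has sign $(-1)^\ell$, so multiplying its term by $(-1)^\ell$ turns the determinant into the permanent. Now
\[
(-1)^\ell=(1-2)^\ell\equiv\sum_{j<k}(-2)^j\binom{\ell}{j}\pmod{2^k},
\]
and $\binom{\ell}{j}$ counts the ways of marking $j$ inversions. We choose the marked inversions first and the permutation afterwards. The signed sum over the permutations containing the marked inversions is again a determinant, because a permutation can be forced through a cell by erasing the rest of that cell's row. The cells to be erased depend only on $n$ and $k$. A single nondeterministic logspace machine can therefore guess the marked inversions and then evaluate the determinant by guessing closed walks.

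\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes definitions. Section \ref{sec:perm} proves the identity, deduces Theorem \ref{thm:main} and supplies the two standard lemmas. Section \ref{sec:hafnian}, which is not needed for Theorem \ref{thm:main}, treats hafnians.

\section{Preliminaries}\label{sec:prelim}

By an $\NL$ machine we mean a nondeterministic logspace machine that halts on every path.

\begin{definition}
A language is in $\ParL$ if there is an $\NL$ machine whose number of accepting paths is odd exactly on the members of the language.
\end{definition}

The inclusion $\ParL\subseteq\NC^2$ is standard \cite{BDHM}. As usual, a function with output of polynomial length is \emph{computable in $\ParL$} if deciding a specified bit of its output is in $\ParL$. Polynomials are given as lists of coefficients in binary, and $[x^t]g$ is the coefficient of $x^t$ in $g$. Residues modulo $2^k$ are taken in $\{0,\dots,2^k-1\}$. When a machine \emph{guesses} a value from a range, it has one continuing path for each value, and it rejects if the range is empty.

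Throughout, $R$ is a commutative ring with $1$. For $A=(a_{ij})\in R^{n\times n}$ and $\sigma\in S_n$, put $a_\sigma=\prod_i a_{i\sigma(i)}$, so that
\[
\det(A)=\sum_{\sigma\in S_n}\sgn(\sigma)\,a_\sigma,\qquad\qquad\perm(A)=\sum_{\sigma\in S_n}a_\sigma.
\]

\begin{definition}
A \emph{crossing} is a pair of cells $\{(i,j),(i',j')\}\subseteq[n]\times[n]$ with $i<i'$ and $j>j'$. For $\sigma\in S_n$, let $X(\sigma)$ be the set of crossings whose two cells both lie in $\{(i,\sigma(i)):i\in[n]\}$.
\end{definition}

The members of $X(\sigma)$ correspond to the inversions of $\sigma$, which gives the following.

\begin{observation}\label{obs:sign}
$\sgn(\sigma)=(-1)^{|X(\sigma)|}$.
\end{observation}

To evaluate determinants we use the closed walks of Mahajan and Vinay \cite{MV}.

\begin{definition}
A \emph{clow} with \emph{head} $h$ is a walk $h=v_0,v_1,\dots,v_\ell=h$ on $[n]$, of length $\ell\ge1$, in which $v_1,\dots,v_{\ell-1}>h$. A \emph{clow sequence} $W$ is a list of clows with strictly increasing heads and total length $n$. We write $\kappa(W)$ for its number of clows. For $B=(b_{uv})\in R^{n\times n}$, the weight $w_B$ of a clow or clow sequence is the product of $b_{uv}$ over its steps $u\to v$, with multiplicity.
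\end{definition}

\section{Permanent over $R$ Mod $2^k$}\label{sec:perm}

Let $A\in R^{n\times n}$ and let $S$ be any set of crossings. Call a cell \emph{marked} if it belongs to a crossing in $S$. Define $A_S$ by
\[
(A_S)_{ij}=\begin{cases}0&\text{if some cell $(i,j')$ with $j'\ne j$ is marked,}\\ a_{ij}&\text{otherwise.}\end{cases}
\]
In particular, a row with two marked cells becomes zero.

\begin{theorem}\label{thm:identity}
For every $A\in R^{n\times n}$ we have $\perm(A)=\sum_S(-2)^{|S|}\det(A_S)$, where $S$ ranges over all sets of crossings. Consequently, for every $k\ge1$,
\begin{equation}\label{eq:mod}
\perm(A)\equiv\sum_{|S|<k}(-2)^{|S|}\det(A_S)\pmod{2^k}.
\end{equation}
\end{theorem}

\begin{proof}
A permutation $\sigma$ avoids all the erased cells if and only if it passes through every marked cell, that is, if and only if $S\subseteq X(\sigma)$. So $\det(A_S)$ is the sum of $\sgn(\sigma)a_\sigma$ over these $\sigma$, and
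\[
\sum_S(-2)^{|S|}\det(A_S)
=\sum_\sigma\sgn(\sigma)\,a_\sigma\sum_{S\subseteq X(\sigma)}(-2)^{|S|}
=\sum_\sigma\sgn(\sigma)\,a_\sigma\,(1-2)^{|X(\sigma)|}.
\]
By Observation \ref{obs:sign} this is $\perm(A)$. The terms with $|S|\ge k$ are multiples of $2^k$.
\end{proof}

There are $\binom n2^2<n^4$ crossings, so the sum in \eqref{eq:mod} has at most $n^{4(k-1)}$ terms.

\subsection{Parallel algorithm for the permanent modulo $2^k$}

It remains to evaluate \eqref{eq:mod}. We use two standard facts, which are proved in Section \ref{sec:complexity}. A determinant is a signed sum over clow sequences (Lemma \ref{lem:clow}), and the accepting paths of an $\NL$ machine can be counted modulo $2^k$ in $\ParL$ (Lemma \ref{lem:bits}).

\begin{corollary}[Theorem \ref{thm:main} restated]
For fixed $k\ge1$, given $A\in\Z[x]^{n\times n}$ with entries of degree at most $d=\mathrm{poly}(n)$, the polynomial $\perm(A)\bmod2^k$ is computable in $\ParL$.
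\end{corollary}

\begin{proof}
Let $0\le t\le nd$. By \eqref{eq:mod} and Lemma \ref{lem:clow},
\begin{equation}\label{eq:count}
[x^t]\,\perm(A)\equiv\sum_{|S|<k}\ \sum_W\ (-2)^{|S|}(-1)^{n+\kappa(W)}\,[x^t]\,w_{A_S}(W)\pmod{2^k},
\end{equation}
where $W$ ranges over clow sequences. Consider the following machine on input $(A,t)$. It stores a head $h$, a current vertex $u$, a degree $e$, and a residue $\rho$ modulo $2^k$.
\begin{enumerate}
\item Guess a set $S$ of fewer than $k$ crossings, as a sorted list. Set $\rho:=(-1)^n(-2)^{|S|}$ and $h:=u:=e:=0$.
\item Repeat $n$ times:
\begin{enumerate}
\item If $u=h$, open a new clow: guess $h'\in\{h+1,\dots,n\}$, and set $h:=u:=h'$ and $\rho:=-\rho$.
\item Take one step: guess $v\in\{h,\dots,n\}$ and $j\in\{0,\dots,d\}$. Multiply $\rho$ by $[x^j](A_S)_{uv}$, then set $e:=e+j$ and $u:=v$.
\end{enumerate}
\item If $u=h$ and $e=t$, branch into exactly $\rho$ accepting paths. Otherwise reject.
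\end{enumerate}
The runs that pass the test in step 3 correspond bijectively to the choices of $S$, a clow sequence $W$, and an exponent for each step of $W$, with the exponents summing to $t$. These choices also index the terms of \eqref{eq:count} once the product $w_{A_S}(W)$ is multiplied out. The final value of $\rho$ is the residue of the corresponding term. Hence the number of accepting paths is congruent to $[x^t]\perm(A)$ modulo $2^k$.

The registers and $S$ take $O(k\log n+\log(d+1))$ bits. The residue of $[x^j](A_S)_{uv}$ is determined by $S$ together with the sign and the last $k$ bits of one input coefficient. So this is an $\NL$ machine, and Lemma \ref{lem:bits} completes the proof.
\end{proof}

\begin{remark}
The same machine gives the version over $\Z[x]/(p(x))$ that is proved on the way in \cite{DJ}. Here $p$ may be any monic polynomial of degree $m\ge1$ given in the input, irreducible or not. Let $T$ be the $m\times m$ matrix whose row $i$, for $0\le i<m$, lists the coefficients of $x^{i+1}\bmod p$. Its entries are $0$, $1$ or negated coefficients of $p$, and $[x^t](x^e\bmod p)=(T^e)_{0t}$. So in place of the test $e=t$, the machine guesses a walk of length $e$ from $0$ to $t$, one step at a time, and multiplies $\rho$ by the entries of $T$ along it.
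\end{remark}

Since Theorem \ref{thm:identity} holds over every $R$, we also get the following.

\begin{corollary}\label{cor:rings}
For fixed $k$ there are logspace-uniform division-free arithmetic circuits, of polynomial size and depth $O(\log^2n)$, that compute the $n\times n$ permanent over every commutative ring in which $2^k=0$.
\end{corollary}

\begin{proof}
Berkowitz \cite{Ber} gives circuits with these properties for the determinant over all commutative rings. Take one copy for each term of \eqref{eq:mod}, multiply its output by $(-2)^{|S|}$, and add the results along a balanced tree.
\end{proof}

\subsection{Complexity Analysis}\label{sec:complexity}

Both lemmas in this section are known, and the proofs are included for completeness. The first proof uses the Schur complement recurrence familiar from division-free determinant algorithms such as \cite{Ber}.

\begin{lemma}[see Mahajan and Vinay \cite{MV}]\label{lem:clow}
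For $B\in R^{n\times n}$ we have $\det(B)=\sum_W(-1)^{n+\kappa(W)}w_B(W)$, where $W$ ranges over clow sequences.
\end{lemma}

\begin{proof}
Let $B_h$ be the submatrix on rows and columns $h,\dots,n$. Put $D_h=\det(I-zB_h)$ and $D_{n+1}=1$, and write $B_h=\left(\begin{smallmatrix}b_{hh}&r\\ c&B_{h+1}\end{smallmatrix}\right)$. Over $R[[z]]$ the matrix $I-zB_{h+1}$ has inverse $\sum_{m\ge0}z^mB_{h+1}^m$. Taking the Schur complement of this block gives
\[
D_h=D_{h+1}\Big(1-zb_{hh}-\sum_{m\ge0}z^{m+2}\,rB_{h+1}^mc\Big)
=D_{h+1}\Big(1-\sum_{C}z^{\mathrm{length}(C)}w_B(C)\Big),
\]
where $C$ ranges over the clows with head $h$. Thus $D_1$ is the product of the last factors for $h=1,\dots,n$. The coefficient of $z^n$ is $(-1)^n\det(B)$ in $D_1$, and it is $\sum_W(-1)^{\kappa(W)}w_B(W)$ in the product.
\end{proof}

The second proof is the binomial coefficient technique of Beigel and Gill \cite{BG}, which Buntrock, Damm, Hertrampf and Meinel \cite{BDHM} adapted to logspace.

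\begin{lemma}[see \cite{BDHM}]\label{lem:bits}
Fix $k\ge1$ and an $\NL$ machine, and let $f$ be its number of accepting paths on a given input. Then $f\bmod2^k$ is computable in $\ParL$.
\end{lemma}

\begin{proof}
Write $f=\sum_sf_s2^s$ in binary. Since $(1+y)^f\equiv\prod_s(1+y^{2^s})^{f_s}\pmod2$, comparing coefficients of $y^{2^s}$ gives $f_s\equiv\binom{f}{2^s}\pmod2$.

Given $s<k$, run $2^s$ copies of the machine in lockstep, with halted copies waiting. Accept if all copies accept and their sequences of nondeterministic choices are in strictly increasing lexicographic order. To check the order, it suffices to record for each two consecutive copies whether their choices have differed yet, and which was smaller at the first difference. As $2^s$ is bounded by a constant, this is an $\NL$ machine. It has exactly $\binom{f}{2^s}$ accepting paths.
\end{proof}

\subsection{Examples}

For $n=2$ there is one crossing, and Theorem \ref{thm:identity} reads
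\[
\perm\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\det\begin{pmatrix}a&b\\c&d\end{pmatrix}-2\det\begin{pmatrix}0&b\\c&0\end{pmatrix}
=(ad-bc)+2bc.
\]
For $n=3$ a permutation $\sigma$ has $\ell=0,1,2$ or $3$ inversions. When $k=2$, the coefficient of $a_\sigma$ on the right of \eqref{eq:mod} is $(-1)^\ell(1-2\ell)$. Its values are $1,1,-3,5$, all congruent to $1$ modulo $4$. When $k=3$ the coefficient is $(-1)^\ell\big(1-2\ell+4\binom\ell2\big)$. Its values are $1,1,1,-7$, all congruent to $1$ modulo $8$.

\section{Hafnians and perfect matchings modulo $2^k$}\label{sec:hafnian}

Say that two edges $\{i,j\}$ and $\{i',j'\}$ of the complete graph on $[2n]$ \emph{cross} if $i<i'<j<j'$. For a perfect matching $M$ of this graph, let $X(M)$ be its set of crossing pairs of edges. For a symmetric matrix $A$ and a skew-symmetric matrix $B$, both of order $2n$, the hafnian and the Pfaffian are
\[
\hf(A)=\sum_M\ \prod_{\substack{\{i,j\}\in M\\ i<j}}a_{ij},\qquad\qquad
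\pf(B)=\sum_M(-1)^{|X(M)|}\prod_{\substack{\{i,j\}\in M\\ i<j}}b_{ij}
\]
(see \cite[Section 2]{Ste} for this form of the sign). Mahajan, Subramanya and Vinay \cite{MSV} proved that the Pfaffian of an integer matrix is in $\mathsf{GapL}$. That is, there is an $\NL$ machine whose number of accepting paths minus its number of rejecting paths, on input $B$, equals $\pf(B)$.

\begin{theorem}\label{thm:hafnian}
For fixed $k\ge1$, the hafnian of a symmetric integer matrix is computable modulo $2^k$ in $\ParL$. In particular, so is the number of perfect matchings of a graph.
\end{theorem}

\begin{proof}
Let $S$ be a set of crossing pairs, and call an edge marked if it occurs in one of them. Define a skew-symmetric matrix $B_S$ as follows. For $i<j$, its $(i,j)$ entry is $0$ if $\{i,j\}$ shares exactly one endpoint with some marked edge, and is $a_{ij}$ otherwise. A perfect matching $M$ avoids the erased edges if and only if it contains every marked edge, that is, if and only if $S\subseteq X(M)$. The calculation in Theorem \ref{thm:identity} now gives
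\[
\hf(A)=\sum_S(-2)^{|S|}\,\pf(B_S).
\]
Guess $S$ with $|S|<k$ and run the machine of \cite{MSV} on $B_S$, recomputing entries when they are read. Replace each accepting path by $(-2)^{|S|}\bmod2^k$ accepting paths, and each rejecting path by $\big({-(-2)^{|S|}}\big)\bmod2^k$ accepting paths. The total number of accepting paths is congruent to $\hf(A)$ modulo $2^k$, and Lemma \ref{lem:bits} applies.

A graph of odd order has no perfect matching. For a graph of even order, the number of perfect matchings is the hafnian of the adjacency matrix.
\end{proof}

\section{Conclusion}

Modulo $2^k$, the sign of a permutation is a sum of terms that each involve fewer than $k$ inversions. This fact alone reduces the permanent to polynomially many determinants over any commutative ring. Its analogue for matchings reduces the hafnian to Pfaffians.

We have not tried to minimize the number of determinants. Its exponent presumably has to grow with $k$, since computing the permanent modulo $2^k$ is $\oplus\mathsf{W}[1]$-hard with parameter $k$ \cite{CX}. How far below $n^{4(k-1)}$ can the number of terms in a congruence such as \eqref{eq:mod} be brought?

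\end{document}
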